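# Optimal regularity for obstacle problems for multifactor and matrix-valued affine diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multifactor Heston and Wishart stochastic volatility models are affine diffusions on the product of a symmetric cone and a Euclidean space. Their covariance matrix $a$ degenerates along the boundary of the cone, with a rank that can change from one stratum to the next. We study the obstacle problem for the generator of such a diffusion, which governs the prices of American options. We prove that solutions are locally Lipschitz and that $a^{1/2}D^2u\,a^{1/2}$ is locally bounded, up to every face, edge and vertex of the state space. This regularity is optimal. The drift is only required to point strictly inward, so the boundary may be attained, and the obstacle may have convex kinks. The main tool is a scale-invariant smoothing estimate for the transition semigroup, which we derive from the Riccati equations.

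## 1. Introduction

Let $V$ be a Euclidean Jordan algebra with unit $\mathbf e$, scalar product $\langle x,x'\rangle=\operatorname{tr}(x\circ x')$, and closed cone of squares $V_+$. The reader may keep two cases in mind:

- $V=\mathbb R^m$ with the componentwise product, where $V_+$ is the orthant;
- the real symmetric $n\times n$ matrices with $x\circ x'=\frac12(xx'+x'x)$, where $V_+$ is the positive semidefinite cone.

For $d\ge0$, set $E:=V\times\mathbb R^d$ and $\mathcal S:=V_+\times\mathbb R^d$, and write $z=(x,y)$. We identify $\mathbf e$ with $(\mathbf e,0)$. This article concerns the obstacle problem
$$
\max\{u_t+Lu-\gamma u+f,\ \psi-u\}=0\quad\text{on }Q=I\times\mathcal U, \tag{1.1}
$$
where $I$ is a bounded open interval, $\mathcal U$ is the intersection of $\mathcal S$ with an open ball, and
$$
Lu:=\operatorname{tr}\big(a(z)D^2u\big)+b(z)\cdot Du. \tag{1.2}
$$
The symmetric matrix $a(z)$ and the vector $b(z)$ are affine functions of $z$. We write $a[\xi,\eta]:=\xi\cdot a\eta$ and $a[\xi]:=a[\xi,\xi]$, and we make two assumptions.

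**(A1)** One has $a\ge0$ on $\mathcal S$, $a(\mathbf e)>0$, and $a(z)[(\xi,0)]=\langle x,\xi^2\rangle$ for $\xi\in V$.

**(A2)** There is $\varepsilon>0$ such that $LF(z)\ge\varepsilon|DF(z)|$ whenever the restriction to $\mathcal S$ of a $C^2$ function $F$ has a local minimum at $z$.

With $\varepsilon=0$, (A2) is the usual minimum principle, which expresses the invariance of $\mathcal S$. Thus (A2) says that the drift points strictly inward. No condition is imposed on $u$ along $\partial\mathcal S$.

These assumptions cover the two main families of affine models.

*Several variance factors* [6, 14]. Here $V=\mathbb R^m$, and the drift of $x_i$ is $b_i+\sum_jM_{ij}x_j$ with $M_{ij}\ge0$ for $i\neq j$. Assumption (A2) holds when every $b_i>0$. Indeed, at a minimum the second-order part of $LF$ is nonnegative, while $D_yF=0$, $F_{x_i}\ge0$ and $x_iF_{x_i}=0$. The Feller condition, which we do not need, is $b_i\ge1$.

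*Wishart variance* [4, 7, 9]. Here $x$ is a matrix which evolves by
$$
dX=(\Omega+RX+XR^{\mathsf T})\,dt+\sqrt X\,dW\,\Sigma+\Sigma^{\mathsf T}dW^{\mathsf T}\sqrt X ,
$$
with $\Sigma$ invertible, and $y$ is a vector of log-prices correlated with $X$. A congruence $x\mapsto gxg^{\mathsf T}$ gives the normalization in (A1). By [7], the process exists when $\Omega\ge(n-1)\Sigma^{\mathsf T}\Sigma$. If this inequality is strict, then $L-\varepsilon\,\mathbf e\cdot D$ also obeys the minimum principle for small $\varepsilon$. At a minimum $DF\in V_+\times\{0\}$, so $\mathbf e\cdot DF\ge|DF|$, and (A2) follows.

For uniformly elliptic operators, solutions of the obstacle problem are $C^{1,1}$; see Brezis and Kinderlehrer [3] and Caffarelli [5]. Analogues are known for sub-Laplacians [10] and Kolmogorov operators [19]. Krylov [21] treats degenerate diffusions whose volatility coefficient is twice differentiable, which excludes square roots. The result closest to ours is due to Daskalopoulos and Feehan [11]. They proved a weighted $C^{1,1}$ estimate for the stationary problem for the Heston operator, where $V=\mathbb R$ and the degenerate boundary is a line, with obstacles in a weighted $C^{2+\alpha}$ class. Lamberton and Terenzi [22] studied smooth fit in the same model.

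For several factors there is a linear theory for certain classes of operators on corners [2, 13, 15]. We know of no optimal regularity theorem for the obstacle problem at a corner, or at a rank-deficient point of a matrix cone. The proof in [11] rests on a Harnack inequality and on Schauder estimates up to the degenerate boundary, and we are not aware of either in the generality of (1.2).

Our result is stated in terms of the norm
$$
\|u\|_{C^{1,1}_a(Q)}:=\|u\|_{L^\infty}+\|u_t\|_{L^\infty}+\|Du\|_{L^\infty}+\|a^{1/2}D^2u\,a^{1/2}\|_{L^\infty}.
$$
Solutions are understood in the sense of optimal stopping; see Definition 2.1. We write $Q'\Subset Q$ for a cylinder of the same form whose closure is contained in $Q$. Such a cylinder may meet $I\times\partial\mathcal S$.

**Theorem 1.1** (Optimal regularity). *Assume* (A1) *and* (A2), *and let $f,\gamma\in C^\alpha(\bar Q)$ for some $\alpha\in(0,1)$. Let $\psi=\max_i\psi_i$ be the pointwise maximum, attained at every point, of a family bounded in $C^{1,1}_a(Q)$. If $u$ is a solution of* (1.1) *and $Q'\Subset Q$, then $u\in C^{1,1}_a(Q')$ and*
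$$
\|u\|_{C^{1,1}_a(Q')}\le C\Big(\|u\|_{L^\infty(Q)}+\|f\|_{C^\alpha(\bar Q)}+\sup_i\|\psi_i\|_{C^{1,1}_a(Q)}\Big), \tag{1.3}
$$
*where $C$ depends only on $L$, $Q$, $Q'$, $\alpha$ and $\|\gamma\|_{C^\alpha}$.*

Time-independent solutions are included. Since the obstacle may be a maximum, the theorem also applies to the payoffs used in practice.

**Corollary 1.2** (American options). *Assume* (A1) *and* (A2), *and let $Z$ be the diffusion generated by $L$. Let $\gamma\ge0$ be constant, and let $\psi$ be a bounded function on $\mathcal S$ which is a maximum of finitely many $C^2$ functions. Then*
$$
u(t,z):=\sup_{0\le\tau\le T-t}\mathbb E_z\big[e^{-\gamma\tau}\psi(Z_\tau)\big]
$$
*belongs to $C^{1,1}_a$ locally on $(-\infty,T)\times\mathcal S$. In particular this holds for the basket put $\psi=(k-\sum_jw_je^{y_j})_+$ with $w_j\ge0$.*

**Remark 1.3** (Sharpness of the conclusion). Take $L=x\partial_x^2+\beta\partial_x$ with $\beta>0$, and take $f=-1$, $\gamma=\psi=0$. For $\delta>0$, let $u=0$ on $[0,\delta]$ and $u'=(1-(\delta/x)^\beta)/\beta$ for $x>\delta$. These solutions are locally bounded, uniformly in $\delta$. The function $xu''$ jumps by one at $x=\delta$, and $u'(2\delta)-u'(\delta)$ is a positive number independent of $\delta$. Hence the weight in (1.3) cannot be improved, and $Du$ has no a priori modulus of continuity up to the boundary.

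**Remark 1.4** (The hypothesis on the drift). The theorem fails with $\varepsilon=0$. For $L=x(\partial_x^2+\partial_y^2)$, the diffusion is a time-changed Brownian motion absorbed on $\{x=0\}$. The function $u=\operatorname{Re}\sqrt{x+iy}$ solves (1.1) with $f=\gamma=\psi=0$, and it is not Lipschitz.

The proof compares the regularizations $P_su$ at consecutive dyadic scales, where $P_s$ is the transition semigroup. At scales at which the exercise region is not seen, the changes in the Hessian are summable. At a scale at which it is seen, the Hessian is bounded because $u-\psi_i$ is nonnegative and vanishes nearby.

The division into these two regimes goes back to Caffarelli [5] and is used in [11]. Tracking Hessians across dyadic scales is an idea of Andersson, Lindgren and Shahgholian [1]; see also [18]. In place of a Harnack inequality, we apply (A2) at a minimum point.

### 1.1. Generalizations

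The constant in (1.3) is uniform over all strata of $\partial\mathcal S$, and the proof does not distinguish between them. The affine structure enters mainly through Proposition 3.1. We do not treat variable principal coefficients beyond the affine ones, nor the regularity of the free boundary.

### 1.2. Outline of the article

Section 2 introduces the weighted norms and the notion of solution. Section 3 proves the smoothing estimate for the linear equation. Section 4 contains the bounds near and away from the exercise region. Section 5 proves Theorem 1.1 and Corollary 1.2.

### 1.3. Notation

We put $N:=\dim E$ and use the operator norm for matrices. Positive constants $c,C$ may change from line to line. They depend on $L$ and on the fixed exponents and bounded sets under discussion, but never on the scale $s$ or on the base point. The letter $K$ denotes a bounded subset of $\mathcal S$.

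## 2. Weighted norms and solutions

We use the following facts about Jordan algebras [17]. The cone $V_+$ is self-dual, and the form $\langle x,\xi\circ\eta\rangle$ is symmetric in all three arguments. The spectral theorem gives
$$
|p|\le\langle p,\mathbf e\rangle,\qquad 0\le\langle x,p^2\rangle\le|p|\,\langle x,p\rangle\qquad(x,p\in V_+). \tag{2.1}
$$

Write $a(z)=a_0+a_1(z)$ with $a_1$ linear. Since $a\ge0$ on the cone $\mathcal S$, we have $a_0\ge0$ and $a_1\ge0$ on $\mathcal S$. In particular $a_1$ does not depend on $y$. Moreover,
$$
c\,(a(z)+sI)\le a(z+s\mathbf e)\le C(a(z)+sI)\qquad(z\in\mathcal S,\ 0<s\le1). \tag{2.2}
$$
The upper bound holds for all $s>0$. The lower bound follows from $a(z+s\mathbf e)\ge\frac12a(z)+\frac s2a(\mathbf e)$.

Apply (A2) to $F=\langle p,x\rangle$ with $p\in V_+$. This shows that the $V$-component of $b$ does not depend on $y$, so it has the form $b_0+Mx$, and that
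$$
\langle b_0,p\rangle\ge\varepsilon|p|,\qquad \langle Mx,p\rangle\ge0\ \text{ if }x,p\in V_+\text{ and }\langle x,p\rangle=0. \tag{2.3}
$$

By the minimum principle, the martingale problem for $L$ has a solution $Z$ with values in $\mathcal S$ from each starting point [16, Theorem 4.5.4]. Its paths are continuous because $L$ is a differential operator, and it does not explode because the coefficients grow linearly. Lemma 3.2 determines its one-dimensional laws, so $Z$ is unique in law and strong Markov. We set $P_sg(z):=\mathbb E_zg(Z_s)$.

**Definition 2.1** (Solution). A bounded continuous function $u\ge\psi$ on $Q$ is a *solution* of (1.1) if the following holds for every cylinder $Q_1\Subset Q$ and every $(t,z)\in Q_1$. Under $\mathbb P_z$, the process
$$
u(t+r,Z_r)+\int_0^r(f-\gamma u)(t+r',Z_{r'})\,dr',
$$
stopped when $(t+r,Z_r)$ leaves $Q_1$, is a supermartingale. It is a martingale if it is also stopped on first reaching $\{u=\psi\}$.

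Continuous value functions of optimal stopping problems have these properties [23, Chapter I].

**Definition 2.2** (Local norms). For $z\in\mathcal S$ and $s>0$, set
$$
G_s(z):=s\,(a(z)+sI),\qquad |v|_{z,s}:=|G_s(z)^{-1/2}v|,\qquad \rho_{z,s}(z'):=\big(1+|z'-z|_{z,s}^2\big)^{1/2}.
$$
For a multilinear form $T$, let $\|T\|_{z,s}$ be its norm with respect to $|\cdot|_{z,s}$. For $s\ge0$, put
$$
\mathcal N_s(F)(z):=|DF(z)|+\big|(a(z)+sI)^{1/2}D^2F(z)(a(z)+sI)^{1/2}\big| .
$$

For $V=\mathbb R$ and $a=xI$, the unit ball of $|\cdot|_{z,s}$ is comparable to the ball of radius $\sqrt s$ for the cycloidal distance of Daskalopoulos and Hamilton [12]. The quantity $\mathcal N_s$ increases with $s$. For $0<s\le\sigma$, we have
$$
\frac\sigma s\,G_s\le G_\sigma\le\frac{\sigma^2}{s^2}\,G_s,\qquad \mathcal N_s(F)\le\frac1s\big(\|DF\|_{z,s}+\|D^2F\|_{z,s}\big). \tag{2.4}
$$
Also, $|v|\le C\sqrt s\,|v|_{z,s}$ for $z\in K$ and $s\le1$.

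**Lemma 2.3** (Geometry of the local norms). *Let $z,z'\in\mathcal S$, $s>0$ and $v\in E$.*

(a) *If $|v|_{z,s}\le1$, then $z+s\mathbf e+v\in\mathcal S$.*

(b) *One has $\pm a_1(v)\le C|v|_{z,s}\,(a(z)+sI)$.*

(c) *With $\rho=\rho_{z,s}(z')$, one has $G_s(z')\le C\rho\,G_s(z)$ and $G_s(z)\le C\rho^2G_s(z')$.*

*Proof.* For $p\in V_+$ and $|v|_{z,s}\le1$, (A1) and (2.1) give
$$
|(p,0)\cdot v|^2\le s\langle x,p^2\rangle+s^2|p|^2\le s|p|\,\langle x+s\mathbf e,p\rangle\le\langle x+s\mathbf e,p\rangle^2 .
$$
Self-duality gives (a). Hence $a(z+s\mathbf e\pm v)\ge0$ when $|v|_{z,s}\le1$, and (b) follows from (2.2).

The first inequality in (c) is immediate from (b). For the second, take $\sigma=C_1\rho^2s$. By (2.4), $|z'-z|_{z,\sigma}\le C_1^{-1/2}$. If $C_1$ is large, then (b) gives $a(z')+\sigma I\ge\frac12(a(z)+\sigma I)$, which proves the claim. ∎

Fix $z\in K$ and $s\le1$, and introduce the *rescaled variables*
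$$
\zeta=G_s(z)^{-1/2}(z'-z),\qquad \tau=t/s. \tag{2.5}
$$
In these variables the generator is $sL$. By Lemma 2.3(b) and the inequality $G_s\ge s^2I$, its coefficients are affine in $\zeta$, with values at the origin and derivatives bounded by $C$. Therefore $\rho=\rho_{z,s}$ satisfies $sL\rho^m\le C_m\rho^m$ for every real $m$. It follows that $e^{-C_mr/s}\rho^m(Z_r)$ is a supermartingale, and so
$$
P_r\rho^m\le C\rho^m\quad(0\le r\le s,\ m\in\mathbb R),\qquad
\mathbb P_{z'}\Big(\sup_{r\le s}\rho(Z_r)\ge R\Big)\le CR^{-m}\rho(z')^m\quad(m>0). \tag{2.6}
$$
In particular, starting from $K$, the probability of moving a fixed Euclidean distance within time $s$ is $O(s^m)$ for every $m$.

## 3. Smoothing estimates for the linear equation

**Proposition 3.1** (Scale-invariant smoothing). *Let $g$ be continuous on $\mathcal S$, with polynomial growth. Then $P_sg$ is smooth up to $\partial\mathcal S$ for $0<s\le1$. For all $k,n\ge0$ and $z\in K$,*
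$$
\|D^kP_sg(z)\|_{z,s}\le C_{k,n}\,\sup_{\mathcal S}\big(\rho_{z,s}^{-n}|g|\big). \tag{3.1}
$$
*If $g$ is bounded, then $\partial_sP_sg=LP_sg$.*

We first prove (3.1) for exponentials. The Riccati equations below and their global solvability are standard [7, 8, 14, 20]. The point of the lemma is the bound (3.2), which is uniform in the frequency.

**Lemma 3.2** (Uniform bound for the Riccati flow). *For $\xi\in E$, one has $P_te^{i\xi\cdot z}=e^{\Phi(t,z)}$. Here $\Phi$ is affine in $z$, with complex gradient $\omega(t)$, and $h:=-\operatorname{Re}\Phi\ge0$ on $\mathcal S$. Moreover,*
$$
|G_t(z)^{1/2}\omega(t)|\le C(1+|x|)\,(1+h(t,z))^3\qquad(z\in\mathcal S,\ 0<t\le1), \tag{3.2}
$$
*with $C$ independent of $\xi$.*

*Proof.* We may assume that $\xi\ne0$.

**Step 1** (The Riccati equations). Extend $a[\cdot,\cdot]$ bilinearly to complex vectors, and solve
$$
\partial_t\Phi=a(z)[\omega]+b(z)\cdot\omega,\qquad\Phi(0,z)=i\xi\cdot z,
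$$
on its maximal interval. The $y$-component of $\omega$ solves a real linear equation with constant coefficients. It therefore equals $i\theta(t)$ with $\theta$ real, and the values of $|\theta|$ on $[0,1]$ are comparable.

Write $\omega=-(p,0)+iq$ with $q=(q',\theta)$, and write $h=h_0(t)+\langle p(t),x\rangle$. Taking real parts gives
$$
\partial_th=a(z)[q]-\langle x,p^2\rangle+\langle b_0+Mx,p\rangle . \tag{3.3}
$$
Thus
$$
\langle\dot p,x\rangle=a_1(x)[q]-\langle x,p^2\rangle+\langle Mx,p\rangle .
$$
By (2.1) and (2.3), this is nonnegative whenever $x,p\in V_+$ and $\langle x,p\rangle=0$. Since $p(0)=0$, Nagumo's invariance theorem gives $p(t)\in V_+$. Then
$$
\dot h_0=a_0[q]+\langle b_0,p\rangle\ge\varepsilon|p|, \tag{3.4}
$$
so $h_0$ is nondecreasing and $h\ge0$ on $\mathcal S$.

Taking imaginary parts gives $\langle\dot q',x\rangle=-2a_1(x)[(p,0),q]+O(|x||q|)$. By (A1) and the symmetry of the trilinear form,
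$$
\langle\dot p,p\rangle+\langle\dot q',q'\rangle=-\langle p,p^2\rangle-\langle p,q'^2\rangle+O\big(|\theta||p||\omega|+|\omega|^2\big).
$$
The first two terms are nonpositive, and hence
$$
\frac d{dt}|\omega|\le C|\theta||p|+C|\omega|. \tag{3.5}
$$
The solution is therefore global. The process $e^{\Phi(t-r,Z_r)}$ is a bounded local martingale, which proves the formula for $P_t$.

**Step 2** (A Euclidean bound). We claim that
$$
t\,|\omega(t)|\le C(1+h_0(t))^2\qquad(0<t\le1). \tag{3.6}
$$
Fix $t$, and set $H:=1+h_0(t)$ and $\Lambda:=t|\omega(t)|$. By (3.4), $\int_0^t|p|\le CH$. Then (3.5) gives $|\omega(t)|\le C_1H|\omega(r)|$ for $r\le t$. We may suppose that $\Lambda\ge C_1H^2$, in which case
$$
|\omega(r)|\ge\frac{\Lambda}{C_1Ht}\ge\frac Ht\qquad(0\le r\le t).
$$

Let $\lambda(r):=h(r,\mathbf e)+1/t$. Then $|p|\le\lambda\le C|\omega|+H/t\le C|\omega|$. Since $a(\mathbf e)>0$, equation (3.3) at $z=\mathbf e$ yields
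$$
\dot\lambda\ge c|\omega|^2-C|p|^2-C|p| .
$$
Hence
$$
\frac d{dr}\log\lambda\ge\frac{c\Lambda}{Ht}-C|p|-C .
$$
Integrating over $[0,t]$ and using $\lambda(0)=1/t$, we find $c\Lambda/H\le\log(C\Lambda)+CH$. This implies $\Lambda\le CH^2$, as claimed.

**Step 3** (The weighted bound). Fix $z$ and $t$, and now let $H:=1+h(t,z)$. By (3.6), we can choose $\delta=t/(C_2H^2)\le t/2$ so that $|\omega|\le1/\delta$ on $J:=[t-\delta,t]$. Put $\varphi(r):=|G_\delta(z)^{1/2}\omega(r)|$. Then
$$
\varphi^2=\delta\big(a(z)[q]+\langle x,p^2\rangle\big)+\delta^2|\omega|^2 .
$$
By (2.1), $\langle x,p^2\rangle\le h/\delta$ on $J$. Therefore (3.3) gives
$$
\delta\,\partial_rh(r,z)+2h(r,z)\ge\varphi^2-C(1+|x|)\quad\text{on }J .
$$
Multiply by $e^{2(r-t)/\delta}$, integrate, and use $h\ge0$. This gives
$$
\frac1\delta\int_J\varphi^2\,dr\le C(1+|x|)H. \tag{3.7}
$$

Next, $\dot\omega\cdot v=a_1(v)[\omega]+O(|v||\omega|)$. We test this against real vectors $v$ with $|v|_{z,\delta}\le1$. Lemma 2.3(b) gives
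$$
|\dot\varphi|\le C(\varphi^2+1+|x|)/\delta\quad\text{on }J.
$$
Combining this with (3.7),
$$
\varphi(t)\le\min_J\varphi+\int_J|\dot\varphi|\le C(1+|x|)H .
$$
By (2.4), $|G_t(z)^{1/2}\omega(t)|\le(t/\delta)\varphi(t)$, and (3.2) follows. ∎

*Proof of Proposition 3.1.* Suppose first that $g=\int e^{i\xi\cdot z}\hat g(\xi)\,d\xi$ with $\hat g\in L^1$. The function $(1+h)^{3k}e^{-h}$ is bounded on $h\ge0$, so Lemma 3.2 gives
$$
\|D^kP_tg(z')\|_{z',t}\le C_k(1+|x'|)^k\,\|\hat g\|_{L^1}\qquad(z'\in\mathcal S,\ 0<t\le1). \tag{3.8}
$$
The loss of derivatives on the right does not depend on $k$. We remove it by interpolation.

Fix $z\in K$ and $s\le1$, and pass to the variables (2.5). Denote the rescaled state space and semigroup by $\tilde{\mathcal S}$ and $\tilde P_\tau$, and write $\rho=(1+|\zeta|^2)^{1/2}$. Set
$$
[g]_{k,m}:=\sup_{\tilde{\mathcal S}}\ \rho^{-m}\sum_{i\le k}|D^ig| .
$$
Fix an integer $j\ge\max\{k,N+1\}$. The norm $\|\hat g\|_{L^1}$ is invariant under affine changes of variable. Thus (3.8), (2.4) and Lemma 2.3(c) give
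$$
[\tilde P_\tau g]_{2j,4j}\le C\tau^{-2j}\|\hat g\|_{L^1}\qquad(0<\tau\le1). \tag{3.9}
$$

**Step 1** (Extension and interpolation). Whitney's theorem [24, Chapter VI] extends $C^j$ functions from a closed convex set with a constant depending only on $j$ and $N$. Apply it to the pieces of $g$ in a partition of unity by unit balls. Since $j\ge N+1$, we obtain an extension of $g$ from $\tilde{\mathcal S}$ satisfying
$$
\|\hat g\|_{L^1}\le C[g]_{j,-N-1}.
$$

By Lemma 2.3(a), $\tilde{\mathcal S}$ contains a unit ball at distance at most $|\mathbf e|$ from the origin. For $\zeta\in\tilde{\mathcal S}$, the convex set $\Omega=\tilde{\mathcal S}\cap B_1(\zeta)$ therefore contains a ball of radius $c/\rho(\zeta)$. Normalize $\Omega$ by John's lemma and apply the usual interpolation inequality. This gives
$$
\|g\|_{C^j(\Omega)}\le C\rho(\zeta)^j\,\|g\|_{C^0(\Omega)}^{1/2}\|g\|_{C^{2j}(\Omega)}^{1/2}. \tag{3.10}
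$$
With $m:=6j+2N+2$, it follows that
$$
[g]_{j,-N-1}\le C[g]_{2j,4j}^{1/2}\,[g]_{0,-m}^{1/2}.
$$

**Step 2** (Absorption). Let $g\in C_c^\infty(E)$. By (3.9), the number
$$
\Theta:=\sup_{0<\tau\le1}\tau^{4j}[\tilde P_\tau g]_{2j,4j}
$$
is finite. Write $\tilde P_\tau g=\tilde P_{\tau/2}\tilde P_{\tau/2}g$, and apply (3.9) and Step 1 to $\tilde P_{\tau/2}g$. By (2.6), $[\tilde P_{\tau/2}g]_{0,-m}\le C[g]_{0,-m}$. Hence
$$
[\tilde P_\tau g]_{2j,4j}\le C\tau^{-2j}\,[\tilde P_{\tau/2}g]_{2j,4j}^{1/2}\,[g]_{0,-m}^{1/2}.
$$
Thus $\Theta\le C\Theta^{1/2}[g]_{0,-m}^{1/2}$, and so
$$
[\tilde P_1g]_{2j,4j}\le C[g]_{0,-m}. \tag{3.11}
$$
By approximation, (3.11) holds for continuous $g$ with compact support.

**Step 3** (Growing data). Suppose that $|g|\le\rho^n$. Write $g=\sum_Rg_R$ over dyadic $R\ge1$, where $g_R$ is continuous, is supported in $\{R/2\le\rho\le2R\}$, and satisfies $|g_R|\le CR^n$.

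On $\Omega=\tilde{\mathcal S}\cap B_1(0)$, estimate (3.11) gives $\|\tilde P_1g_R\|_{C^{2j}}\le CR^{n+m}$. On the same set, (2.6) gives $\|\tilde P_1g_R\|_{C^0}\le C_{m'}R^{n-m'}$ for every $m'$. Take $m'$ large. By (3.10), the series $\sum_R\tilde P_1g_R$ converges in $C^j(\Omega)$, with norm at most $C$. This proves (3.1).

The equation $\partial_sP_sg=LP_sg$ holds for exponentials, and hence for $g\in C_c^\infty(E)$. By (3.1), it passes to bounded continuous $g$. ∎

**Corollary 3.3** (Regular data). *If $g=g(z)$ satisfies $\|g\|_{C^{1,1}_a(\mathcal S)}\le1$, then*
$$
|P_sg-g|\le Cs,\qquad\mathcal N_s(P_sg)\le C\qquad\text{on }K,\quad 0<s\le1 .
$$

*Proof.* Fix $z\in K$, and let $\ell$ be the affine function tangent to $g$ at the interior point $z+s\mathbf e$. Let $z'\in\mathcal S$, $v=z'-z$, and let $z''$ lie on the segment $[z,z']$. By (2.2) and Lemma 2.3(c),
$$
a(z''+s\mathbf e)^{-1}[v]\le Cs\,|v|_{z'',s}^2\le Cs\,\rho_{z,s}(z')^4 .
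$$
Apply Taylor's formula on the segment $[z,z']+s\mathbf e$, and use the Lipschitz bound to undo the shift. This gives $|g-\ell|\le Cs\rho_{z,s}^4$ on $\mathcal S$.

Since $b$ is affine, $P_s\ell$ is affine, with $|DP_s\ell|\le C$ and $|P_s\ell-\ell|(z)\le Cs$. Now apply (2.6), (3.1) and (2.4) to $g-\ell$. ∎

## 4. Bounds near and away from the exercise region

In this section $u$ is as in Theorem 1.1, normalized so that the bracket in (1.3) equals one. Put $\bar f:=f-\gamma u$.

Fix cylinders $Q'\Subset Q''\Subset Q'''\Subset Q$. Multiply $u$, $\bar f$ and all the $\psi_i$ by one nonnegative smooth cutoff which is supported in $Q$ and equals one near $\overline{Q'''}$. We keep their names. They are now defined on $\mathbb R\times\mathcal S$, and $u\ge\psi_i$ everywhere. The *exercise region* is
$$
\mathcal E:=\{u=\psi\}\cap\overline{Q'''}.
$$

Choose a dyadic number $s_0\le1/8$ so small that the following two conditions hold.

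- The time interval of $Q''$, enlarged by $8s_0$, lies in that of $Q'''$.
- For $(t_0,z_0)\in Q'$, the sets $\{t_0\le t\le t_0+16s_0,\ |z-z_0|_{z_0,8s_0}\le2\}$ lie in a fixed compact subset of $Q''$.

For a function $w(t,z)$, define
$$
e_s[w](t,z):=w(t,z)-P_s[w(t+s,\cdot)](z),\qquad U_s(t,\cdot):=P_s[u(t+s,\cdot)].
$$
The semigroup property gives
$$
(U_s-U_{2s})(t,\cdot)=P_s\big[e_s[u](t+s,\cdot)\big]. \tag{4.1}
$$

**Lemma 4.1** (Defect in the mean value property). *For $0\le s\le8s_0$, one has $|e_s[\psi_i]|\le Cs$ on $\overline{Q'''}$. If $(t,z)\in Q''$ and $\tau$ is the first time that $(t+r,Z_r)\in\mathcal E$, then*
$$
\Big|e_s[u](t,z)-\mathbb E_z\int_0^s\bar f(t+r,Z_r)\,dr\Big|\le Cs\,\mathbb P_z(\tau<s)+Cs^2. \tag{4.2}
$$
*Here $C$ depends on $\bar f$ only through its supremum norm.*

*Proof.* The first assertion follows from Corollary 3.3, because $\psi_i$ is Lipschitz in time.

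By (2.6), the process leaves $Q'''$ before time $s$ with probability at most $Cs^2$. Since all the functions involved are bounded, this event contributes at most $Cs^2$ below. The supermartingale property shows that the expression inside the absolute value in (4.2) is at least $-Cs^2$.

For the upper bound, let $(t',z')\in\mathcal E$, and choose $i$ with $u=\psi_i$ there. For $r\le s$,
$$
u(t',z')\le P_r[\psi_i(t'+r,\cdot)](z')+Cr\le P_r[u(t'+r,\cdot)](z')+Cs .
$$
Use the martingale property up to time $\tau\wedge s$. On $\{\tau<s\}$, apply the last inequality with $r=s-\tau$, together with the strong Markov property. The source integrated over $[\tau,s]$ contributes at most $Cs$ on the same event. This proves (4.2). ∎

Let $(t_0,z_0)\in Q'$. If $(t_0+s,z)\notin Q''$, then $\rho_{z_0,s}(z)^2\ge c/s$. Hence, for $w=u$ or $w=u-\psi_i$,
$$
|e_s[w](t_0+s,\cdot)|\le Cs\,\rho_{z_0,s}^2\quad\text{on }\mathcal S\qquad(s\le8s_0). \tag{4.3}
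$$
By (4.1), Proposition 3.1 and (2.4), it follows that
$$
\mathcal N_s(U_s-U_{2s})\le C\quad\text{on }Q'\qquad(s\le4s_0). \tag{4.4}
$$

**Proposition 4.2** (Reduction to a Hölder source). *In proving Theorem 1.1, we may assume that $\|\bar f\|_{C^\alpha}\le C$, after decreasing $\alpha$.*

*Proof.* Summing (4.4) gives $|DU_s|\le C\log(1/s)$ on $Q'$ for dyadic $s\le s_0$. Also $|u-U_s|\le Cs$. Hence $u$ is locally $\frac12$-Hölder in $z$.

By (2.6), we then have $|U_s(t,z)-u(t+s,z)|\le Cs^{1/4}$, so $u$ is locally $\frac14$-Hölder in $t$. Since $Q'$ is arbitrary, it suffices to shrink $Q$ and replace $\alpha$ by $\min\{\alpha,\frac14\}$. ∎

We make this assumption from now on. For $(t_0,z_0)\in Q'$, consider the boxes
$$
\mathcal B_s:=\{(t,z)\in\mathbb R\times\mathcal S:\ t_0\le t\le t_0+s,\ |z-z_0|_{z_0,s}\le1\},
$$
which increase with $s$.

**Proposition 4.3** (Bound near the exercise region). *If $s\le s_0$ is dyadic and $\mathcal B_s\cap\mathcal E\neq\varnothing$, then $\mathcal N_0(U_s)(t_0,z_0)\le C$.*

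The proof uses the following consequence of (A2).

**Lemma 4.4** (Derivatives at a minimum). *If $F\in C^2(\mathcal S)$ has a local minimum at $z\in K$, then $\mathcal N_0(F)(z)\le C\,LF(z)$.*

*Proof.* By (A2), $|DF(z)|\le LF(z)/\varepsilon$. Put $T:=a^{1/2}D^2F\,a^{1/2}$, evaluated at $z$.

For a unit vector $\xi$, Lemma 2.3(a) shows that both points $z+\delta\mathbf e\pm\sqrt\delta\,a(z)^{1/2}\xi$ lie in $\mathcal S$. Add the Taylor expansions of $F$ at these two points and let $\delta\to0$. This gives $T[\xi]\ge-2\,\mathbf e\cdot DF$, and so $T\ge-C\,LF(z)\,I$.

On the other hand, $\operatorname{tr}T=LF-b\cdot DF\le C\,LF(z)$. The two bounds prove the lemma. ∎

*Proof of Proposition 4.3.* Choose $(t_1,z_1)\in\mathcal B_s\cap\mathcal E$ and an index $i$ with $u=\psi_i$ there. Let $w:=u-\psi_i\ge0$. For dyadic $\sigma$ with $4s\le\sigma\le8s_0$, set
$$
W_\sigma(t,\cdot):=P_{t_0+\sigma-t}[w(t_0+\sigma,\cdot)]\qquad(t_0\le t<t_0+\sigma).
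$$
These functions are smooth and nonnegative, and they solve $\partial_tW_\sigma+LW_\sigma=0$. Write $W:=W_{4s}$.

**Step 1** (A good nearby point). Since $w(t_1,z_1)=0$, Lemma 4.1 gives $W(t_1,z_1)\le C_1s$. Let $\pi(z):=s|z-z_1|_{z_0,s}^2$, and minimize
$$
W(t,z)+2C_1(t-t_1)+2C_1\pi(z)
$$
over $[t_1,t_1+s]\times\mathcal S$. The minimum is at most $C_1s$. It is therefore attained at a point $(t_*,z_*)$ with $t_*\le t_1+s/2$ and $|z_*-z_1|_{z_0,s}\le1$.

At this point $\partial_tW\ge-2C_1$, that is, $LW\le2C_1$. By Lemma 2.3(c), $\mathcal N_0(\pi)(z_*)\le C$, and hence also $|L\pi(z_*)|\le C$. Lemma 4.4, applied to $W(t_*,\cdot)+2C_1\pi$, gives
$$
\mathcal N_0(W)(t_*,z_*)\le C. \tag{4.5}
$$

**Step 2** (Dyadic decomposition). Put $\Delta_\sigma:=W_\sigma-W_{2\sigma}$ for $\sigma\le4s_0$, and $\Delta_{8s_0}:=W_{8s_0}$. Then $W=\sum_\sigma\Delta_\sigma$. By the semigroup property and (4.3),
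$$
\Delta_\sigma(t,\cdot)=P_{t_0+\sigma-t}\,g_\sigma,\qquad|g_\sigma|\le C\sigma\rho_{z_0,\sigma}^2 .
$$
For $\sigma=8s_0$, this uses only the boundedness of $w$.

Consider the convex set
$$
\{(t,z)\in\mathbb R\times\mathcal S:\ t_0\le t\le t_0+\sigma/2,\ |z-z_0|_{z_0,\sigma}\le2\}.
$$
On this set, Proposition 3.1 and Lemma 2.3(c) give
$$
\|D^k\Delta_\sigma\|_{z_0,\sigma}\le C\sigma\quad(k\le4),\qquad\|\partial_tD^k\Delta_\sigma\|_{z_0,\sigma}\le C\quad(k\le2). \tag{4.6}
$$
The second bound follows from the first, because $\partial_t\Delta_\sigma=-L\Delta_\sigma$ and $\sigma L$ has bounded coefficients in the variables (2.5).

**Step 3** (Return to the base point). We have $t_*-t_0\le2s$ and $|z_*-z_0|_{z_0,\sigma}\le2\sqrt{s/\sigma}$. Therefore (4.6) yields
$$
\big\|D^k\Delta_\sigma(t_*,z_*)-D^k\Delta_\sigma(t_0,z_0)\big\|_{z_0,\sigma}\le C\sigma\sqrt{s/\sigma}\qquad(k=1,2).
$$
Sum over $\sigma$. Using (2.4), and the comparability of $G_s(z_0)$ with $G_s(z_*)$, we obtain
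$$
\mathcal N_s(W)(t_0,z_0)\le C\,\mathcal N_s(W)(t_*,z_*)+C. \tag{4.7}
$$

It remains to replace $\mathcal N_s$ by $\mathcal N_0$ on the right. At $z_*$, write $(a+sI)^{1/2}=a^{1/2}+R$. The matrix $R$ commutes with $a$ and satisfies
$$
0\le R\le\sqrt s\,I\le\sqrt{s/\sigma}\,(a+\sigma I)^{1/2}.
$$
By (4.6), $\mathcal N_\sigma(\Delta_\sigma)(t_*,z_*)\le C$. Hence, at $(t_*,z_*)$,
$$
\big|(a+sI)^{1/2}D^2\Delta_\sigma(a+sI)^{1/2}-a^{1/2}D^2\Delta_\sigma\,a^{1/2}\big|\le C\sqrt{s/\sigma}.
$$
Summing again gives $\mathcal N_s(W)\le\mathcal N_0(W)+C$ at that point. With (4.5) and (4.7), we conclude that $\mathcal N_s(W)(t_0,z_0)\le C$.

Finally,
$$
U_{4s}(t_0,\cdot)=W(t_0,\cdot)+P_{4s}[\psi_i(t_0+4s,\cdot)].
$$
Corollary 3.3 now bounds $\mathcal N_0(U_{4s})(t_0,z_0)$. Two applications of (4.4) bound $\mathcal N_0(U_s)(t_0,z_0)$. ∎

**Proposition 4.5** (Bound away from the exercise region). *If $\sigma\le s_0$, $\mathcal B_\sigma\cap\mathcal E=\varnothing$ and $0<s\le\sigma/2$, then*
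$$
\mathcal N_0(U_s-U_{2s})(t_0,z_0)\le C\big(s/\sigma+s^{\alpha/2}\big).
$$

*Proof.* Let $\rho=\rho_{z_0,s}$, and start the process at $(t_0+s,z)\in Q''$. To reach $\mathcal E$ within time $s$, it must visit a point $z'$ with $|z'-z_0|_{z_0,\sigma}>1$. By (2.4), such a point satisfies $\rho(z')^2\ge\sigma/s$. Hence (2.6) gives
$$
\mathbb P_z(\tau<s)\le C\,\frac s\sigma\,\rho(z)^2 .
$$

For $t_0\le t\le t_0+2s$, we also have $|\bar f(t,\cdot)-\bar f(t_0,z_0)|\le Cs^{\alpha/2}\rho$. Thus (4.2) and (2.6) give
$$
\big|e_s[u](t_0+s,z)-s\bar f(t_0,z_0)\big|\le Cs\big(s/\sigma+s^{\alpha/2}\big)\rho(z)^4 .
$$
This also holds when $(t_0+s,z)\notin Q''$, since the left side is bounded and $s^2\rho(z)^4\ge c$ there.

The semigroup preserves constants. The result therefore follows from (4.1), Proposition 3.1 and (2.4). ∎

## 5. Proof of the main theorem

*Proof of Theorem 1.1.* We keep the normalization and notation of Section 4.

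**Step 1** (A bound uniform in the scale). We claim that
$$
\mathcal N_0(U_s)(t_0,z_0)\le C\qquad\text{for all }(t_0,z_0)\in Q'\text{ and all dyadic }s\le s_0. \tag{5.1}
$$

*Case 1* ($\mathcal B_s$ meets $\mathcal E$). This is Proposition 4.3.

*Case 2* ($\mathcal B_s$ does not meet $\mathcal E$). Let $\sigma\in[s,s_0]$ be the largest dyadic number with $\mathcal B_\sigma\cap\mathcal E=\varnothing$. Then $\mathcal N_0(U_{2\sigma})(t_0,z_0)\le C$. For $\sigma<s_0$ this follows from Case 1, and for $\sigma=s_0$ it follows from Proposition 3.1.

By (4.4), the same bound holds for $U_\sigma$. Proposition 4.5 then gives
$$
\mathcal N_0(U_s)(t_0,z_0)\le C+C\sum_{r\le\sigma/2,\ r\text{ dyadic}}\big(r/\sigma+r^{\alpha/2}\big)\le C .
$$
This proves (5.1).

**Step 2** (Spatial derivatives). By Lemma 4.1, $U_s\to u$ uniformly on $Q'$ as $s\to0$. The bounds
$$
|DU_s|\le C,\qquad -Ca^{-1}\le D^2U_s\le Ca^{-1}
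$$
pass to the limit in the sense of distributions in the interior of $\mathcal S$, for each fixed time. Since $u$ is continuous and the spatial section of $Q'$ is convex, $u(t,\cdot)$ is Lipschitz up to $\partial\mathcal S$. Moreover $|a^{1/2}D^2u\,a^{1/2}|\le C$ almost everywhere on $Q'$.

**Step 3** (The time derivative). Apply Step 2 on a slightly larger cylinder. Multiply $u(t+s,\cdot)$ by a spatial cutoff supported in that cylinder, and use Corollary 3.3. By (2.6), the cutoff produces an error of order $s$. Thus, for $(t,z)\in Q'$ and small $s$,
$$
|U_s(t,z)-u(t+s,z)|\le Cs .
$$
Since also $|U_s-u|\le Cs$, we obtain $|u_t|\le C$ on $Q'$. This proves (1.3). ∎

*Proof of Corollary 1.2.* Restrict $\tau$ to the dates $k(T-t)/n$, $0\le k\le n$. The resulting values are continuous in $(t,z)$, because $(s,z)\mapsto P_sg(z)$ is continuous for every bounded continuous $g$.

These values converge to $u$ locally uniformly. Indeed, $\psi$ is bounded and continuous, and the laws of $Z$ on path space are tight for starting points in a bounded set. Hence $u$ is bounded and continuous.

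The Snell envelope $e^{-\gamma r}u(t+r,Z_r)$ is a supermartingale, and it is a martingale until the first entry into $\{u=\psi\}$ [23, Chapter I]. Integration by parts shows that $u$ satisfies Definition 2.1 with $f=0$. Theorem 1.1 now applies on every cylinder compactly contained in $(-\infty,T)\times\mathcal S$. ∎
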